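\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\ve}{\varepsilon}
\newcommand{\Up}{\Upsilon}
\newcommand{\ext}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Yang--Mills and conformal Yang--Mills]{When does Yang--Mills imply\\ conformal Yang--Mills?}
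\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blitz, Gover, Kopi\'nski and Waldron proved that Yang--Mills connections on even dimensional Einstein manifolds obey the higher conformal Yang--Mills condition. We show that this property characterizes Einstein metrics, for every non-abelian structure algebra and in every even dimension $n\geq6$. For abelian structure algebras it does so exactly when $n=6$. In higher dimensions we extend the abelian implication to weighted geometric means of complex Einstein metrics whose scale tractors form an arrangement of Calogero--Moser type. These include smooth non-Einstein metrics on spheres. We prove that no other metrics occur in the conformally flat case, or in dimension eight.
\end{abstract}

\maketitle

\section{Introduction}

A connection $A$ with curvature $F$ over a Riemannian manifold $(M^n,g)$ is {\it Yang--Mills} if its current
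$$
j_b[g,A]:=\nabla^aF_{ab}
$$
vanishes. This condition is conformally invariant only when $n=4$. In each even dimension
$$
n=2m+2\geq6\,,
$$
Gover, Latini, Waldron and Zhang~\cite{GLWZ} constructed a replacement of order $2m$, the {\it conformal Yang--Mills current} $k[g,A]$, which obeys $k[\Omega^2g,A]=\Omega^{2-n}k[g,A]$. The six dimensional case is due to Gover, Peterson and Sleigh~\cite{GPS}. There, a Yang--Mills connection has
\begin{equation}\label{six}
k_b=P^{ac}\nabla_aF_{cb}+\tfrac12(\nabla^cJ)F_{cb}+(\nabla^aP_b{}^c)F_{ac}\,,
\end{equation}
where $P$ is the Schouten tensor and $J$ its trace. The right hand side vanishes if $g$ is Einstein. Blitz, Gover, Kopi\'nski and Waldron showed that the same happens in all even dimensions; dimensions up to eight were also noted in~\cite{GM}.

\begin{theorem}[from~\cite{BGKW}]\label{source}
If $g$ is Einstein and $j[g,A]=0$, then $k[g,A]=0$.
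\end{theorem}

They also gave a non-Einstein six-manifold on which the implication fails. Subsequently Jiang~\cite{Jiang} studied the opposite implication on Einstein manifolds, and found conformal Yang--Mills connections that are not Yang--Mills for any metric. Our concern is the hypothesis on $g$.

Let $\fg\neq0$ be a real Lie algebra of matrices. Call $g$ {\it $\fg$-admissible} if $k[g,A]=0$ for every $\fg$-valued connection form $A$, on any open subset of $M$, with $j[g,A]=0$. For abelian $\fg$ both equations are linear and the notion does not depend on $\fg$. We then say that $g$ is {\it Maxwell-admissible}. Two questions arise:
\begin{enumerate}[(i)]
\item Must an admissible metric be Einstein?
\item Where the answer is no, to which metrics does Theorem~\ref{source} extend?
\end{enumerate}
Our first result settles Question~(i) for all $n$ and $\fg$.

\begin{theorem}\label{main}
Let $n\geq6$ be even, and suppose that $\fg$ is non-abelian or that $n=6$. Then $g$ is $\fg$-admissible if and only if it is Einstein. In fact, if $P$ is not pure trace at $x\in M$, there is a $\fg$-valued Yang--Mills connection near $x$ with $k(x)\neq0$.

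In the remaining case, where $\fg$ is abelian and $n\geq8$, the sphere $S^n$ carries a smooth admissible metric that is not Einstein.
\end{theorem}

The answer to Question~(ii) is phrased in terms of tractors. A parallel section $\alpha$ of the complexified standard tractor bundle of a conformal manifold $(M,c)$ determines a weight one density $\sigma_\alpha$, a possibly complex Einstein scale; see Section~\ref{conventions}.

\begin{definition}\label{arr}
An {\it arrangement} $\cA$ on $(M,c)$ is a finite set of pairwise non-proportional, non-zero, parallel complex tractors $\alpha$, called {\it roots}, with multiplicities $\nu_\alpha\in\mathbb Z_{>0}$. We require that complex conjugation permute the lines $\C\alpha$ and preserve multiplicities. The arrangement is {\it balanced} if, for each root $\alpha$ and $1\leq i\leq\nu_\alpha$,
\begin{equation}\label{balance}
\sum_{\beta\neq\alpha}\nu_\beta\Big(\frac{\alpha\cdot\beta}{\beta\cdot Z}\Big)^{2i-1}=0
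\end{equation}
as a rational function of $Z$ on the hyperplane $\alpha^\perp$ of a complexified tractor fiber. If $\sum\nu_\alpha=m-1$, we set
$$
p:=\prod_\alpha\sigma_\alpha^{\nu_\alpha}\,,\qquad g_\cA:=|p|^{-2/(m-1)}\,{\sf g}\quad\text{where }p\neq0\,.
$$
Here ${\sf g}$ is the conformal metric, and the roots are scaled so that $p$ is real.
\end{definition}

A single root is always balanced and yields an Einstein metric. So the next result extends the abelian case of Theorem~\ref{source}.

\begin{theorem}\label{extension}
Let $\cA$ be a balanced arrangement of total multiplicity $m-1$ on a conformal manifold of dimension $2m+2\geq6$. Then $g_\cA$ is Maxwell-admissible.
\end{theorem}

In two settings this accounts for all Maxwell-admissible metrics.

\begin{theorem}\label{classification}
Let $g$ be a Maxwell-admissible metric in dimension $n=2m+2\geq6$.
\begin{enumerate}[(a)]
\item If $g$ is locally conformally flat, then near every point $g=g_\cA$ for a balanced arrangement $\cA$ of total multiplicity $m-1$.
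\item If $n=8$, the same holds near every point of an open dense set, with no assumption on the Weyl tensor. There, either $g$ is Einstein or $p=\sigma_\alpha\sigma_\beta$ with $\alpha\cdot\beta=0$.
\end{enumerate}
\end{theorem}

Thus admissible metrics are determined in all cases but one. We do not know whether Theorem~\ref{extension} has a converse when $\fg$ is abelian, $n\geq10$ and $g$ is not conformally flat.

In the abelian case $k$ is the critical Branson--Gover operator on 1-forms~\cite{BG}, whose factorization on Einstein manifolds is due to Gover and \v Silhan~\cite{GS}. Conditions~\eqref{balance} come from a different subject. For non-null roots they are the first of the two sets of conditions for a hyperplane arrangement to admit a Baker--Akhiezer function~\cite{VSC,CFV}; see also~\cite{FJ}. We borrow several ideas from that theory. Proposition~\ref{nil} adapts to differential forms the argument of Chalykh~\cite{Cha}, which uses the iterated commutators of Berest~\cite{Ber}; matrix potentials were treated in~\cite{CGV}. The proof of Theorem~\ref{classification}(a) is modeled on the trivial monodromy criterion of Duistermaat and Gr\"unbaum~\cite{DG}, and on the theorem of Berest and Veselov~\cite{BV} that the poles of such integrable potentials lie on hyperplanes.

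Theorems~\ref{main}, \ref{extension} and~\ref{classification} are proved in Sections~\ref{holography}, \ref{arrangements} and~\ref{converse}, respectively. The metric on $S^n$ is given in Section~\ref{examples}.

\subsection{Conventions}\label{conventions}

Manifolds are connected, structures are smooth, and $g$ is Riemannian. We use abstract indices, with
$$
[\nabla_a,\nabla_b]\omega_c=R_{abc}{}^d\omega_d=:R_{ab}{}^\sharp\omega_c\,,\qquad \Ric=(n-2)P+Jg\,.
$$
The Weyl tensor is $W$, the Cotton tensor is $C_{abc}=2\nabla_{[a}P_{b]c}$, and the Bach tensor is $B_{ab}=\nabla^cC_{cab}+P^{cd}W_{cadb}$. We write $\Delta=\nabla^a\nabla_a$, and $\dv\omega=\nabla^a\omega_{a\cdots}$ on forms. Vectors and covectors are identified, and a vector used as an index denotes contraction. Inner products are extended complex bilinearly, so null vectors are complex. The Euclidean metric is $\delta$.

We recall the following facts from~\cite{BEG}. Given $g\in c$, a standard tractor is a triple $(\sigma,\mu_a,\varrho)$. The tractor metric is Lorentzian, with quadratic form $\mu\cdot\mu+2\sigma\varrho$. The tractor is parallel if and only if
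\begin{equation}\label{parallel}
\mu=\ext\sigma\,,\qquad\nabla_a\nabla_b\sigma+P_{ab}\sigma+\varrho g_{ab}=0\,,\qquad\nabla_a\varrho=P_{ab}\mu^b\,.
\end{equation}
The third equation follows from the first two. For a non-zero real parallel tractor, $\sigma\neq0$ on an open dense set and $\sigma^{-2}{\sf g}$ is Einstein there. It is Ricci-flat if the tractor is null. If $C=0$, the integrability condition for~\eqref{parallel} gives $W_{abcd}\nabla^d\sigma=0$.

\section{Yang--Mills Holography}\label{holography}

On a collar $M\times[0,r_0)$, the Poincar\'e metric of $g$ is
$$
g_+=\frac{\ext r^2+g_u}{r^2}\,,\qquad u=r^2\,,\qquad g_u=g-uP+\frac{u^2}4\Big(P^2-\frac{B}{n-4}\Big)+\cdots\,.
$$
Its coefficients through $u^m$ are natural tensors, and $(\ve^{-2}g)_u=\ve^{-2}g_{\ve^2u}$. If $P=\lambda g$, one may take $g_u=(1-\lambda u/2)^2g$. See~\cite{FG} for these facts. The current $k$ is defined by the following result.

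\begin{theorem}[from~\cite{GLWZ}]\label{holo}
Every connection $A$ has a smooth extension $\bA$ to the collar with $j[g_+,\bA]=\cO(r^{n-2})$. For any such extension, $r^{2-n}j[g_+,\bA]\big|_M$ is tangential and equals $k[g,A]$.
\end{theorem}

In radial gauge, $\bA$ is a family of connections on $M$. Let $v_u$ be the ratio of the volume forms of $g_u$ and $g$, and put
$$
E:=v_ug_u^{-1}\partial_u\bA\,,\qquad G_u:=v_u\wedge^2\!g_u^{-1}\,.
$$
The tangential part of $j[g_+,\bA]$ is $r^2v_u^{-1}g_u\mathcal E$, where
\begin{equation}\label{radial}
\mathcal E=4\big(u\partial_u-(m-1)\big)E+\dv(G_uF^{\bA})\,,\qquad \dv(G_uF^{\bA})=v_ug_u^{-1}j[g_u,\bA]\,.
\end{equation}
This equation excludes odd powers of $r$ below $r^{n-2}$, so we write $\bA=A+uA_1+u^2A_2+\cdots$. The coefficient of $u^{l-1}$ in $\mathcal E$ is $4l(l-m)A_l$ plus terms in $A,\dots,A_{l-1}$. Its vanishing determines $A_l$ for $l<m$, and $k$ is the coefficient of $u^{m-1}$. This recursion is used in~\cite{GLWZ,Jiang}.

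When $g$ is Einstein and $A$ is Yang--Mills, $\bA=A$ solves the recursion, which recovers Theorem~\ref{source}. When $g$ is Ricci-flat and $A$ is abelian, it gives
\begin{equation}\label{ricciflat}
4^{m-1}[(m-1)!]^2\,k=(\dv\ext)^mA\,.
\end{equation}

To test admissibility we need a supply of local solutions. Fix normal coordinates $y$ at $x\in M$. Let $g^\ve$ be the metric with components $g_{ab}(\ve y)$ on the closed unit ball $\mathbb B$, so that $g^0=\delta$. For $\ve\neq0$ it is a constant multiple of a pullback of $g$.

\begin{lemma}\label{existence}
Let $\omega_1,\omega_2$ be harmonic, divergence-free 1-forms on $\R^n$, let $t_1,t_2\in\fg$, and let $N\in\mathbb N$. For small $\ve\in\R$ and $s\in\R^2$ there are $\fg$-valued forms $A(\ve,s)$ that are smooth inside $\mathbb B$ and Yang--Mills for $g^\ve$. They depend smoothly on $(\ve,s)$ in $C^N(\mathbb B)$, and
$$
A(0,s)=s_1\omega_1t_1+s_2\omega_2t_2+\cO(|s|^2)\,.
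$$
\end{lemma}

\begin{proof}
Let $i$ be the inclusion of $\partial\mathbb B$, let $f$ be the $g^\ve$-divergence of the form $A$, and consider
$$
(\ve,A)\longmapsto\big(j[g^\ve,A]+\nabla^Af,\ i^*A,\ f|_{\partial\mathbb B}\big)\,.
$$
For large $l$ this maps $\R\times H^{l+2}$ smoothly to $H^l\times H^{l+3/2}\times H^{l+1/2}$. Its derivative in $A$ at $(0,0)$ is $a\mapsto(\Delta a,i^*a,\dv a|_{\partial\mathbb B})$. This is the Hodge Laplacian with relative boundary conditions, a self-adjoint elliptic problem with kernel $H^1(\mathbb B,\partial\mathbb B)=0$; see~\cite[Chapter 5, \S9]{Taylor}. So the derivative is an isomorphism.

The implicit function theorem gives $A(\ve,s)$ with image $\big(0,i^*(s_1\omega_1t_1+s_2\omega_2t_2),0\big)$ and with the stated linear term. It is smooth in the interior by elliptic regularity. Since $\nabla^aj_a=0$ identically, $f$ solves $\nabla^{A,a}\nabla^A_af=0$ and vanishes on the boundary. For small $(\ve,s)$ this forces $f=0$, and hence $j=0$.
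\end{proof}

\begin{corollary}\label{symbol}
Suppose a linear differential operator of order $\rho$ on 2-forms annihilates all local Maxwell fields of $g$. Then its order $\rho$ symbol at a null covector $\xi$ annihilates $\xi\wedge\eta$ for all $\eta\in\xi^\perp$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{existence}, with $\fg=\R$, to the real and imaginary parts of $(\xi\cdot y)^{\rho+1}\eta$. As $\ve\to0$ the rescaled operator tends to its principal part frozen at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Einstein metrics are admissible by Theorem~\ref{source}, and the last assertion is Example~\ref{sphere}. So suppose that $P(x)$ is not pure trace, and let $P$ now denote this constant tensor. Coefficientwise in $u$, and in every $C^N$ norm,
$$
g^\ve=\delta+\cO(\ve^2)\,,\qquad(g^\ve)_u=g^\ve-\ve^2uP+\cO(\ve^3)\,.
$$
For $A=A(\ve,s)$ it follows that
$$
j[(g^\ve)_u,A]=\ve^2uS+\cO(\ve^3)\,,\qquad S_b:=P^{ac}\nabla_aF_{cb}\,.
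$$
Here and below, $\nabla$ and $F$ belong to the Euclidean solution $A(0,s)$. The linearization of $j$ at that solution is
$$
(\cJ a)_b=\Delta a_b-\nabla_b\nabla^ca_c+2[a^c,F_{cb}]\,.
$$
By~\eqref{radial}, $A_1=0$ and $A_l=\cO(\ve^2)$. Modulo $\cO(\ve^3)$, the recursion reads
$$
4l(m-l)A_l=\cJ A_{l-1}+\delta_{l2}\,\ve^2S\quad(2\leq l<m)\,,\qquad k=\cJ A_{m-1}+\delta_{m2}\,\ve^2S\,.
$$
Hence, for a constant $c_m>0$,
\begin{equation}\label{leading}
k[g^\ve,A(\ve,s)]=c_m\,\ve^2\cJ^{m-2}S+\cO(\ve^3)\,.
\end{equation}
It suffices to choose the data so that $\cJ^{m-2}S$ is non-zero at $y=0$ for some small $s$. The Taylor coefficients in $s$ used below are linear or bilinear in $\omega_1,\omega_2$. We may therefore test them on complex forms and then take real or imaginary parts.

Let $m=2$. Choose an orthonormal basis with $P(e_3,e_4)\neq0$, and set $\xi=e_3+ie_4$ and $\omega_1=e^{\xi\cdot y}e_1$. The $s_1$-coefficient of $S$ at the origin is $(P_{\xi\xi}e_1-P_{\xi e_1}\xi)t_1$. Since $P_{\xi\xi}\neq0$, this is non-zero for any $t_1\neq0$.

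Now let $m\geq3$ and $[t_1,t_2]\neq0$. For a Euclidean Yang--Mills connection and any $\fg$-valued tensor $U$, the Bianchi identity and $j=0$ give
$$
\Delta F_{cb}=2[F^e{}_c,F_{eb}]\,,\qquad\Delta\nabla_aU=\nabla_a\Delta U+2[F^e{}_a,\nabla_eU]\,.
$$
Also $\nabla^bS_b=-P^{ac}[F^b{}_a,F_{bc}]=0$, by symmetry of $P$. Consequently
$$
\Delta S_b=-2[S^e,F_{eb}]+2P^{ac}[F^e{}_a,\nabla_cF_{eb}+\nabla_eF_{cb}]\,,
$$
and so
\begin{equation}\label{JS}
(\cJ S)_b=2P^{ac}[F^e{}_a,\nabla_cF_{eb}+\nabla_eF_{cb}]\,.
\end{equation}
Choose an orthonormal basis with $P(e_1,e_2)\neq0$. Put $\xi=e_3+ie_4$, $\omega_1=e^{\xi\cdot y}e_1$ and $\omega_2=e^{\bar\xi\cdot y}e_2$. The right hand side of~\eqref{JS} is $\cO(|s|^2)$, and its $s_1s_2$-coefficient is
$$
4e^{2y_3}\Big(2P(e_1,\bar\xi)\,e_2-2P(e_2,\xi)\,e_1+2iP(e_1,e_2)\,e_4\Big)[t_1,t_2]\,.
$$
This form is non-zero and divergence-free. At $s=0$ the operator $\cJ$ is $\dv\ext$, which multiplies it by $4$. So the $s_1s_2$-coefficient of $\cJ^{m-2}S$ does not vanish at the origin. By~\eqref{leading}, $k(x)\neq0$ for suitable $s$ and all small $\ve\neq0$.
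\end{proof}

\section{Tractor Arrangements}\label{arrangements}

From now on connections are abelian. For a nowhere vanishing function $p$ on a pseudo-Riemannian manifold, set $\Up:=\ext\log p$ and
$$
\dv_p:=p^2\circ\dv\circ\,p^{-2}=\dv-2\iota_\Up\,,\qquad\Box_p:=\ext\dv_p+\dv_p\ext=\Box-2\mathcal L_\Up\,,
$$
where $\Box:=\ext\dv+\dv\ext$. In dimension $2m+2$, the Maxwell equation of $|p|^{-2/(m-1)}g_0$ is $\dv_pF=0$, computed with $g_0$.

The key fact is an operator identity in flat space.

\begin{proposition}\label{nil}
Let $\ell_\alpha$ be pairwise non-proportional affine functions, with non-null gradients, on a complex Euclidean space. Let $p=\prod\ell_\alpha^{\nu_\alpha}$ have degree $D$. Suppose that the normal derivatives of $\log(p/\ell_\alpha^{\nu_\alpha})$ of orders $1,3,\dots,2\nu_\alpha-1$ vanish along each hyperplane $\{\ell_\alpha=0\}$. Define operators on forms by
$$
T_0:=\iota_\Up\,,\qquad T_{l+1}:=\Box T_l-T_l\Box_p\,.
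$$
Then $T_D=0$.
\end{proposition}

\begin{proof}
The case $D=0$ is trivial. At a hyperplane of multiplicity $\nu$, let $t$ be the normal coordinate, and write $\omega=a+\ext t\wedge b$ with $a$ and $b$ tangential. Call a polynomial form $\omega$ {\it quasi-invariant} if, at each hyperplane, $a$ is even and $b$ is odd in $t$ modulo $t^{2\nu}$. Then $a$ is automatically even modulo $t^{2\nu+1}$, and $b$ is divisible by $t$. In particular $T_0\omega$ and $\dv_p\omega$ are polynomial.

Near a generic point of the hyperplane, $\log p=\nu\log t+w$ with $w$ even modulo $t^{2\nu+1}$. With primes denoting tangential operators,
\begin{align*}
\ext\omega&=\ext'a+\ext t\wedge(\partial_ta-\ext'b)\,,\\
\dv_p\omega&=(\dv'-2\iota_{\nabla'w})a+\Big(\partial_t-\frac{2\nu}t-2\partial_tw\Big)b-\ext t\wedge(\dv'-2\iota_{\nabla'w})b\,.
\end{align*}
As $\partial_t-2\nu/t$ annihilates $t^{2\nu}$, both forms are again quasi-invariant. So $\Box_p$ preserves quasi-invariants, and each $T_l$ maps them to polynomial forms. Every polynomial form times $p^2$ is quasi-invariant. Therefore $T_l\circ p^2$ has polynomial coefficients, and {\it $p^2$ times the principal symbol of $T_l$ is polynomial}.

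If $T_l$ has order at most $\rho$, with order $\rho$ symbol $\tau(y,\xi)$, then $T_{l+1}$ has order at most $\rho+1$. Its order $\rho+1$ symbol $\tau'$ obeys
\begin{equation}\label{transport}
p\tau'=2\partial_\xi(p\tau)\,,\qquad\partial_\xi:=\xi^a\partial/\partial y^a\,.
\end{equation}
For $T_0$ we have $p\tau=\iota_{\nabla p}$, a polynomial of degree $D-1$. So the order $D$ symbol of $T_D$ vanishes.

Suppose $T_D\neq0$, with order $\rho<D$ and principal symbol $\tau$. By induction, the coefficients of order $\rho$ in $T_l$ are rational functions of degree at most $\rho-1-2l$ in $y$, with powers of $p$ as denominators. Thus $p\tau$ has negative degree. On a generic line in the direction $\xi$ it is non-zero and decays at infinity, so $\partial_\xi^i(p\tau)\neq0$ for all $i$. By~\eqref{transport}, the principal symbol of $T_{D+i}$ is $p^{-1}(2\partial_\xi)^i(p\tau)$. For large $i$, multiplying this by $p^2$ gives a non-zero polynomial of negative degree, which is absurd.
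\end{proof}

The identity persists on the product of a flat space of any signature with a pseudo-Riemannian manifold, provided that $p$ depends only on the flat factor. Indeed, the Laplacian $\Box$ of the second factor commutes with all operators involved, and so cancels from the recursion. Now $T_D=\sum_i(-1)^i\binom Di\Box^{D-i}T_0\Box_p^i$ and $\dv=\dv_p+2T_0$. On such a product we therefore have
\begin{equation}\label{key}
\ext F=0\ \text{ and }\ \dv_pF=0\quad\Longrightarrow\quad(\dv\ext)^D\dv F=0\,.
\end{equation}
More precisely, for closed $F$ the last expression is a linear differential operator applied to $\dv_pF$, with coefficients polynomial in $1/p$ and the flat coordinates.

\begin{proof}[Proof of Theorem~\ref{extension}]
We first make two observations. A null root $\alpha$ is orthogonal to every root. To see this, restrict~\eqref{balance} with $i=1$ to a generic line $Z+\C\alpha\subset\alpha^\perp$. Each $\beta$ with $\alpha\cdot\beta\neq0$ would contribute a pole with positive residue.

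Next, let $\mathcal W$ be the real span of the real and imaginary parts of the roots. Suppose $\beta\mapsto\ell_\beta$ is a linear map from $\mathcal W_\C$ to affine functions with $\nabla\ell_\alpha\cdot\nabla\ell_\beta=\alpha\cdot\beta$. Evaluation at a point has the form $\beta\mapsto\beta\cdot Z$. Hence~\eqref{balance} is exactly the vanishing of normal derivatives required in Proposition~\ref{nil}.

Let $A$ be a local Maxwell potential for $g_\cA$. There are two cases.

\smallskip
{\it Case 1: $\mathcal W$ is degenerate.} As the tractor metric is Lorentzian, the radical of $\mathcal W$ is spanned by one null tractor $I$, and any null root is a multiple of $I$. By continuity it suffices to work on the dense set where $I$ defines a Ricci-flat metric $g_0$. In that scale $I=(1,0,0)$, so every element of $\mathcal W$ has $\varrho=0$. By~\eqref{parallel} the gradients of the $\sigma_\beta$ are parallel, and $\nabla\sigma_\alpha\cdot\nabla\sigma_\beta=\alpha\cdot\beta$. Locally $g_0$ thus splits off a Euclidean factor on which the $\sigma_\beta$ are affine. A null root contributes only a constant to $p$. So~\eqref{key} holds with $D\leq m-1$, and $k=0$ by~\eqref{ricciflat}.

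\smallskip
{\it Case 2: $\mathcal W$ is non-degenerate.} There is then no null root. Near a point where $p\neq0$, some element of $\mathcal W$ defines an Einstein metric $g_0$, say with $P=\lambda g_0$. Put $r=e^{-\tau}$. The Poincar\'e metric of $g_0$ is
$$
g_+=\ext\tau^2+f^2g_0\,,\qquad f=e^\tau-\tfrac\lambda2e^{-\tau}\,.
$$
For a parallel tractor $(\sigma,\ext\sigma,\varrho)$, set $\sigma^+:=e^\tau\sigma-\frac12e^{-\tau}\varrho$. By~\eqref{parallel}, the differential of $\sigma^+$ along $M$ is $f\ext\sigma$. The mixed components of the $g_+$-Hessian of $\sigma^+$ therefore vanish, and its tangential part is
$$
f\big(-\lambda\sigma-\varrho+f'\partial_\tau\sigma^+\big)g_0=f^2\sigma^+g_0\,.
$$
Since also $\partial_\tau^2\sigma^+=\sigma^+$, the Hessian equals $\sigma^+g_+$. Equivalently, $\ell:=s\sigma^+$ has parallel gradient on the ambient cone
$$
\tilde g=s^2g_+-\ext s^2\,,\qquad s>0\,.
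$$
Letting $r\to0$ shows that $\nabla\ell_\alpha\cdot\nabla\ell_\beta=\alpha\cdot\beta$. So the cone locally splits off a flat factor, and~\eqref{key} holds there with $D=m-1$ for
$$
\tilde p=\prod\ell_\alpha^{\nu_\alpha}=s^{m-1}r^{1-m}p_u\,,\qquad p_u:=\prod\big(\sigma_\alpha-\tfrac u2\varrho_\alpha\big)^{\nu_\alpha}\,.
$$

We next extend $A$ to a solution $\bA$ of the Maxwell equation of $g_+$ weighted by $r^{1-m}p_u$. In radial gauge, with $E:=p_u^{-2}v_ug_u^{-1}\partial_u\bA$, that equation reads
$$
4u\partial_uE+\dv\big(p_u^{-2}G_uF^{\bA}\big)=0\,,\qquad\dv E=0\,.
$$
At $u=0$ the first equation is the Maxwell equation for $A$. Take $E|_{u=0}=0$. The first equation then determines each further Taylor coefficient of $E$ as the divergence of a 2-form, so the second holds too. By Borel's lemma there is a smooth $\bA$ solving both modulo $\cO(r^\infty)$.

Let $\tilde F$ be the pullback of $\ext\bA$ to the cone. Then $\dv_{\tilde p}\tilde F=\cO(r^\infty)$, and so $(\dv\ext)^{m-1}\dv\tilde F=\cO(r^\infty)$. Write $\cJ_+$ for the operator $\dv\ext$ of $g_+$. On the cone we have $\dv\tilde F=s^{-2}\cJ_+\bA$. Also, for any $g_+$-coclosed 1-form $\omega$,
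$$
\dv\ext\,(s^{-2l}\omega)=s^{-2l-2}\big(\cJ_++4l(m-l)\big)\omega\,.
$$
It follows that $\cJ_+\hat\bA=\cO(r^\infty)$, where
$$
\hat\bA:=\prod_{l=1}^{m-1}\Big(1+\frac{\cJ_+}{4l(m-l)}\Big)\bA\,.
$$
The operator $\cJ_+$ sends smooth forms on the collar to smooth forms vanishing at $r=0$. Thus $\hat\bA$ is a smooth extension of $A$, and Theorem~\ref{holo} gives $k=0$.
\end{proof}

\section{Maxwell-Admissible Metrics}\label{converse}

\subsection{Conformally flat metrics}

Here $g=p^{-2/(m-1)}\delta$ on a connected open subset of $\R^n$, with $p>0$. By~\eqref{ricciflat}, admissibility means that $\dv_p\ext A=0$ implies $LA=0$, where
$$
L:=\Delta^{m-1}\dv\ext\,.
$$
We begin by turning this into an operator identity.

\begin{lemma}\label{division}
Let $H$ be a system of the form $\Delta$ plus lower order terms. If a linear differential operator $K$ annihilates all local solutions of $H$, then $K=SH$ for a differential operator $S$. The coefficients of $S$ are polynomial in those of $K$ and $H$ and their derivatives. This holds in both the smooth and the holomorphic categories.
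\end{lemma}

\begin{proof}
Divide with respect to $\partial_n$ to get $K=SH+K'$, with $K'$ of order at most one in $\partial_n$. In the holomorphic case $K'=0$ by the Cauchy--Kovalevskaya theorem.

In the smooth case, suppose $K'$ has order $\rho$ and non-zero principal part at $y_0$. Harmonic polynomials have arbitrary polynomial Cauchy data. So some homogeneous harmonic $h$ of degree $\rho$ is not annihilated by that frozen principal part. Solve the Dirichlet problem for $H$ on the ball of radius $\ve$ about $y_0$, with data $h((y-y_0)/\ve)$. After rescaling, the solutions converge to $h$ in $C^\rho$. For small $\ve$ they are not annihilated by $K'$, a contradiction.
\end{proof}

If $\Psi$ is a 2-form with $\Box_p\Psi=0$, then $\dv_p\Psi$ is a Maxwell potential. So admissibility implies that
\begin{equation}\label{good}
L\circ\dv_p=S\circ\Box_p\quad\text{on 2-forms}
\end{equation}
for some $S$. Call $p$ {\it good} if~\eqref{good} holds. If $p$ is a complex polynomial, the identity has coefficients in $\C[y,1/p]$ and so holds throughout $\{p\neq0\}\subset\C^n$.

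\begin{lemma}\label{holomorphic}
For a complex polynomial $p$, the following are equivalent: $p$ is good; $L$ annihilates all local holomorphic solutions of $\dv_p\ext A=0$ in $\{p\neq0\}$; it does so in some non-empty open subset.
\end{lemma}

\begin{proof}
The third condition implies the first by Lemma~\ref{division}. Suppose $p$ is good. Compose~\eqref{good} on the right with $\ext$, and then with $\dv_p$ acting on 3-forms. Using $L\ext=0$, we get $(L-S\ext)\Box_p=0$ and $S\dv_p\Box_p=0$. As $\Box_p$ has scalar principal symbol, $L=S\ext$ and $S\dv_p=0$. If $\dv_p\ext A=0$, the Poincar\'e lemma locally gives $\ext A=\dv_p\Phi$. Hence $LA=0$.
\end{proof}

\begin{lemma}\label{wkb}
If $p$ is good, then it is a polynomial and $\partial_\xi^mp=0$ for all null $\xi$. Moreover, for $\eta\in\xi^\perp$, the rational function
$$
V(\eta):=(\Up\cdot\Up-\dv\Up)\,\eta\cdot\eta+2\partial_\eta^2\log p
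$$
has no residues on any line $y+\C\xi$ not contained in $\{p=0\}$.
\end{lemma}

\begin{proof}
The operator $p^{-1}\circ\Box_p\circ p$ equals $\Delta$ minus a potential. On 1-forms the potential is the symmetric tensor with quadratic form $V$. The equation $\Box_p\Psi=0$ therefore has local formal solutions
$$
\Psi=p\,e^{\lambda\xi\cdot y}(\psi_0+\lambda^{-1}\psi_1+\cdots)
$$
with any constant 2-form $\psi_0$. Indeed, the transport equations only require inverting $\partial_\xi$, which is locally surjective on both smooth and holomorphic functions. Choose $\psi_0$ with $\iota_\xi\psi_0=\eta$. Then
$$
A:=\lambda^{-1}\dv_p\Psi=p\,e^{\lambda\xi\cdot y}(\eta+\lambda^{-1}\eta_1+\cdots)
$$
obeys $\Box_pA=0$, $\dv A=2\iota_\Up A$ and, by~\eqref{good}, $LA=0$. The first of these gives $2\partial_\xi(\eta\cdot\eta_1)=V(\eta)$.

Now contract $LA=\Delta^mA-\ext\Delta^{m-1}\dv A$ with $\eta$. The coefficients of $\lambda^m$ and $\lambda^{m-1}$ give
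\begin{align}
(\eta\cdot\eta)\,\partial_\xi^mp&=0\,,\label{first}\\
\partial_\xi^m(p\,\eta\cdot\eta_1)&=\partial_\eta^2\partial_\xi^{m-1}p-\tfrac m2(\eta\cdot\eta)\Delta\partial_\xi^{m-1}p\,.\label{second}
\end{align}
By~\eqref{first}, $\partial_\xi^mp=0$ for all null $\xi$. The symbols of these operators have no common complex zero other than the origin. By the Nullstellensatz, all sufficiently high derivatives of $p$ vanish, so $p$ is a polynomial.

We may now take $\eta_1$ holomorphic near any point where $p\neq0$. By~\eqref{second}, $p\,\eta\cdot\eta_1$ is polynomial along the line. So on that line $V(\eta)$ is the derivative of a rational function.
\end{proof}

The parallel complex tractors of Euclidean space form $\C^{n+2}\ni\alpha=(\alpha_0,\alpha',\alpha_\infty)$, with
$$
\sigma_\alpha=\alpha_\infty+\alpha'\cdot y-\tfrac12\alpha_0\,y\cdot y\,,\qquad\alpha\cdot\alpha=\alpha'\cdot\alpha'+2\alpha_0\alpha_\infty\,.
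$$

\begin{lemma}\label{factor}
A good $p$ has the form $\prod\sigma_\alpha^{\nu_\alpha}$ with $\sum\nu_\alpha=m-1$.
\end{lemma}

\begin{proof}
Let $\phi$ be an irreducible factor of $p$ of multiplicity $\nu$, and let $z$ be a generic point of $\{\phi=0\}$. Let $\eta$ be a null tangent vector at $z$ that is not proportional to $\nabla\phi$. The null vectors of $\eta^\perp$ span $\eta^\perp$, so one of them, $\xi$, has $\partial_\xi\phi(z)\neq0$. The residue of $V(\eta)$ at $z$ along $z+\C\xi$ is $2\nu\,\partial_\eta^2\phi/\partial_\xi\phi$. Hence $\partial_\eta^2\phi(z)=0$. By continuity this holds for every null tangent vector.

Write the hypersurface locally as a graph $y_n=f(y')$, with induced metric $\gamma_{ij}=\delta_{ij}+f_if_j$. This quadratic form has rank at least $n-2$, and so is irreducible. We have shown that the Hessian of $f$ vanishes on its null cone, so $f_{ij}=\kappa\gamma_{ij}$ for a function $\kappa$. Symmetry of the third derivatives gives
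$$
(\kappa_l-\kappa^2f_l)\gamma_{ij}=(\kappa_j-\kappa^2f_j)\gamma_{il}\,,
$$
whence $\ext\kappa=\kappa^2\ext f$. If $\kappa=0$, then $f$ is affine. Otherwise $1/\kappa=c-f$ for a constant $c$, and $(f-c)^2+y'\cdot y'$ is affine. In either case $\phi$ is some $\sigma_\alpha$.

A non-constant $\sigma_\alpha$ has degree one on a generic null line. By Lemma~\ref{wkb} the total multiplicity is thus at most $m-1$. Any deficit is made up by the root $(0,0,1)$, whose scale is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}(a)]
Factor $p$ as in Lemma~\ref{factor}. Since $p$ is real, its roots form an arrangement. It remains to prove~\eqref{balance}.

A real M\"obius transformation acts on the roots through the orthogonal group. It intertwines the corresponding Maxwell operators, and it preserves $L$ up to a factor. These identities are analytic in the group element, so they persist for $SO(n+2,\C)$. By Lemma~\ref{holomorphic}, moving the roots by this group preserves goodness. It also preserves~\eqref{balance}, and it acts transitively on null vectors.

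\smallskip
{\it Null roots.} Move a null root to $\alpha=(0,\zeta,0)$, and write $p=(\zeta\cdot y)^\nu q$. Choose a null $\xi$ with $\xi\cdot\zeta\neq0$, and a unit vector $\eta$ orthogonal to both. Since $\zeta\cdot\zeta=0$,
$$
V(\eta)=\frac{2\nu\,\partial_\zeta\log q}{\zeta\cdot y}+\text{(terms regular where }q\neq0)\,.
$$
By Lemma~\ref{wkb}, $\partial_\zeta q=0$ on the hyperplane $\zeta\cdot y=0$. That hyperplane is ruled by lines in the direction $\zeta$. On a generic one $q$ is a non-zero constant, so each of its factors is constant. But $\partial_\zeta\sigma_\beta=\alpha\cdot\beta$ there. Hence $\alpha$ is orthogonal to all roots, which gives~\eqref{balance} for $\alpha$.

\smallskip
{\it Non-null roots.} There are at most $m-1$ roots, so some null vector is orthogonal to all of them. Move it to $(0,0,1)$. All the $\sigma_\beta$ are then affine. The orthogonal complement of their gradients has rank at least $n-2(m-1)=4$. So in suitable complex orthonormal coordinates $(y_1,y_2,t,y')$ we have
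$$
p=t^\nu q(t,y')\,,
$$
where $t$ is the scale of a given non-null root $\alpha$ and $\nu=\nu_\alpha$.

Take $A=e^{\mu y_2}f(t,y')\,\ext y_1$ and put $\Lambda=\mu^2$. This is a Maxwell potential when $(\Box_p+\Lambda)f=0$, and $LA=e^{\mu y_2}\big((\Delta+\Lambda)^mf\big)\ext y_1$. By Lemmas~\ref{holomorphic} and~\ref{division}, for every $\Lambda\in\C$,
\begin{equation}\label{scalar}
(\Delta+\Lambda)^m=S_\Lambda\circ(\Box_p+\Lambda)
\end{equation}
on functions of $(t,y')$, with coefficients in $\C[t,y',1/p]$.

Near a generic point of $\{t=0\}$, expand $w:=\log q=\sum w_i(y')t^i$. Condition~\eqref{balance} for $\alpha$ says that $w_1=w_3=\dots=w_{2\nu-1}=0$. Suppose instead that the first non-zero odd coefficient is $w_{2l+1}$, with $l<\nu$. We try to solve $(\Box_p+\Lambda)f=0$ by a series $f=\sum f_it^i$ with $f_0=1$. This requires
\begin{equation}\label{frobenius}
i(2\nu+1-i)f_i=\big[(\Lambda+\Delta')f-2\,\partial_tw\,\partial_tf-2\nabla'w\cdot\nabla'f\big]_{i-2}\,,
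\end{equation}
where the bracket denotes the coefficient of $t^{i-2}$. The $f_i$ with $i\leq2\nu$ are polynomials in $\Lambda$. By induction, $f_{2i+1}=0$ for $i\leq l$ and, up to terms of lower degree in $\Lambda$,
$$
f_{2i}=c_i\Lambda^i\quad(i\leq\nu)\,,\qquad f_{2i+1}=-c_i'\,w_{2l+1}\Lambda^{i-l}\quad(l<i<\nu)\,.
$$
Here $c_0=1$, $c'_l=0$, and
$$
2i(2\nu+1-2i)\,c_i=c_{i-1}\,,\qquad(2i+1)(2\nu-2i)\,c_i'=c'_{i-1}+4(2l+1)(i-l)\,c_{i-l}\,.
$$
So $c_i>0$ and $c_i'\geq0$. At index $2\nu+1$ the left hand side of~\eqref{frobenius} is zero, while the right hand side has leading term
$$
-\big(c'_{\nu-1}+4(2l+1)(\nu-l)\,c_{\nu-l}\big)\,w_{2l+1}\Lambda^{\nu-l}\neq0\,.
$$
Fix $\Lambda$ for which the right hand side is non-zero. The Frobenius method then gives a formal solution
$$
f=\sum_{i\geq0}f_it^i+\log t\sum_{i\geq2\nu+1}h_it^i\,,\qquad h_{2\nu+1}\neq0\,.
$$
By~\eqref{scalar}, $(\Delta+\Lambda)^mf=0$. However $2\nu+1<2m$, so the most singular term of $(\Delta+\Lambda)^mf$ is a non-zero multiple of $h_{2\nu+1}t^{2\nu+1-2m}$. This contradiction proves~\eqref{balance}.
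\end{proof}

\subsection{Dimension eight}

When $m=3$ we can work directly with the curvature of $g$.

\begin{proof}[Proof of Theorem~\ref{classification}(b)]
Let $F$ be a Maxwell field and expand $G_u=1+uG_1+u^2G_2+\cdots$. Put $S:=\dv G_1F$, which is the right hand side of~\eqref{six}. The recursion~\eqref{radial} gives $A_1=0$ and $A_2=S/8$. Since $\dv S=0$,
\begin{equation}\label{eight}
8k=(\Delta-\Ric)S+8\dv G_2F\,.
\end{equation}
We use the identities
\begin{align}
\Delta F_{cb}&=\Ric_c{}^eF_{eb}+\Ric_b{}^eF_{ce}-R_{cb}{}^{de}F_{de}\,,\label{weitz}\\
\Delta\nabla_eF&=\nabla_e\Delta F+2R^d{}_e{}^\sharp\nabla_dF+\Ric_e{}^d\nabla_dF+\text{(terms algebraic in $F$)}\,.\label{commute}
\end{align}
They reduce~\eqref{eight} to an operator of order two in $F$, with leading term $2(\nabla^dP^{ac})\nabla_d\nabla_aF_{cb}$. By Corollary~\ref{symbol}, $(\nabla_\xi P)(\xi,\eta)=0$ for all null $\xi$ and all $\eta\in\xi^\perp$.

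The tensors in $T^*\otimes\odot^2T^*$ with this property form an $O(n)$-submodule. It contains both trace summands. It contains neither of the two inequivalent irreducible trace-free summands, as one sees on their highest weight vectors. Hence $\nabla P$ is pure trace, and the contracted Bianchi identity gives
\begin{equation}\label{nablaP}
\nabla_cP_{ab}=g_{ab}\theta_c+g_{ac}\theta_b+g_{bc}\theta_a\,,\qquad\theta:=\tfrac1{10}\ext J\,.
\end{equation}
In particular $C=0$ and $S_b=P^{ac}\nabla_aF_{cb}+5\theta^cF_{cb}$. With $\Theta:=\nabla\theta$, the Ricci identity for~\eqref{nablaP} is
\begin{equation}\label{ricci}
R_{dc}{}^\sharp P_{ab}=g_{ac}\Theta_{db}+g_{bc}\Theta_{da}-g_{ad}\Theta_{cb}-g_{bd}\Theta_{ca}\,.
\end{equation}

By~\eqref{nablaP} and the Maxwell equations, the leading term found above is now algebraic in $F$. So~\eqref{eight} has order one. We evaluate its symbol on $F=\xi\wedge\eta$ and contract the free index with $\eta$. In $(\Delta-\Ric)S$, the terms containing $\Delta P$ and $5\nabla\theta$ contribute $2\Theta_{\xi\xi}\,\eta\cdot\eta$ and $10\Theta_{\xi\xi}\,\eta\cdot\eta$. By~\eqref{weitz} and~\eqref{commute}, the term $P^{ec}\Delta\nabla_eF_{cb}$ together with $-\Ric S$ contributes
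$$
2\big(\Ric(\xi,P\xi)+P^{ec}R_{e\xi\xi c}\big)\eta\cdot\eta+2(R_{\xi\eta}{}^\sharp P)(\xi,\eta)\,.
$$
By~\eqref{ricci} and its trace, this equals $(-16+2)\Theta_{\xi\xi}\,\eta\cdot\eta$. The total is $-2\Theta_{\xi\xi}\,\eta\cdot\eta$.

The contribution of $\dv G_2F$ is the $u^2$-coefficient of
$$
v_u\big(g_u^{-1}(\xi,\xi)\,g_u^{-1}(\eta,\eta)-g_u^{-1}(\xi,\eta)^2\big)\,.
$$
Here $v_u=1-\frac u2J+\cdots$ and $g_u^{-1}=g^{-1}+uP+u^2(\frac34P^2+\frac1{16}B)+\cdots$. Corollary~\ref{symbol} therefore yields
\begin{equation}\label{screen}
P_{\xi\xi}P_{\eta\eta}-P_{\xi\eta}^2+\big(\tfrac34P^2+\tfrac1{16}B-\tfrac12JP-\tfrac14\Theta\big)_{\xi\xi}\,\eta\cdot\eta=0\,.
\end{equation}

In an orthonormal eigenbasis of $P$, take $\xi=e_1+ie_2$ and compare $\eta=e_3$ with $\eta=e_4$. This gives $(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)=0$ for every ordering of the eigenvalues, so seven of them coincide. Near a point where $P$ is not pure trace, we may thus write
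$$
P=\lambda g+\upsilon\otimes\upsilon\,,
$$
with $\upsilon\neq0$ real or purely imaginary.

Contract the indices $a,b$ of~\eqref{nablaP} with a unit vector $e\perp\upsilon$. The result is $\ext\lambda-\theta=2(\theta\cdot e)e$ for all such $e$. Hence $\theta=\ext\lambda=f\upsilon$ for some function $f$, and~\eqref{nablaP} reduces to $\nabla\upsilon=fg$. Locally $\upsilon=\ext\varphi$, with $\varphi$ real or purely imaginary. The functions $\sigma_\pm:=e^{\pm i\varphi}$ then solve~\eqref{parallel} with $\varrho_\pm=-(\lambda\pm if)\sigma_\pm$. Their parallel tractors $I_\pm$ form an arrangement, and
$$
\sigma_+\sigma_-=1\,,\qquad I_+\cdot I_-=\upsilon\cdot\upsilon-2\lambda\,.
$$

It remains to show that $I_+\cdot I_-=0$. Since $C=0$, we have $W_{abcd}\upsilon^d=0$ and so $B=0$. From $\nabla\upsilon=fg$ we get $\Ric(\upsilon)=-7\ext f$. Put $\kappa:=2\lambda+\upsilon\cdot\upsilon$. Then $\ext f=-\kappa\upsilon$, and
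$$
(P^2)_{\xi\xi}=\kappa P_{\xi\xi}=-\Theta_{\xi\xi}\,,\qquad J=8\lambda+\upsilon\cdot\upsilon\,.
$$
Choose $\xi$ with $\upsilon\cdot\xi\neq0$, and a unit vector $\eta$ orthogonal to $\xi$ and $\upsilon$. Equation~\eqref{screen} becomes $\lambda+\kappa-\frac12J=0$, that is, $\upsilon\cdot\upsilon=2\lambda$. So $\{I_+,I_-\}$ is balanced and gives $g$.

Finally, the set where $P$ is not pure trace, together with the interior of its complement, is open and dense. On that interior $g$ is Einstein.
\end{proof}

\subsection{Examples}\label{examples}

Our first example completes the proof of Theorem~\ref{main}.

\begin{example}\label{sphere}
Let $n\geq8$ be even and put $N:=m-1\geq2$. Let $x$ be a coordinate function on the unit sphere $S^n\subset\R^{n+1}$. The scales $1\pm x$ belong to null parallel tractors $e_\pm$ with $e_+\cdot e_-\neq0$. Take the roots $e_+-\zeta e_-$, where $\zeta^N=-1$, each with multiplicity one. As a polynomial on the tractor fiber, their product is $e_+^N+e_-^N$.

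Reflection in a root sends $e_+\mapsto\zeta e_-$ and $e_-\mapsto\zeta^{-1}e_+$. It changes the sign of $e_+^N+e_-^N$, and so fixes the product of the other roots. This gives~\eqref{balance}. By Theorem~\ref{extension},
$$
g=\big((1+x)^N+(1-x)^N\big)^{-2/N}g_{S^n}
$$
is Maxwell-admissible, and it is smooth on all of $S^n$. It is not Einstein. Indeed, an Einstein scale depending only on $x$ is affine in $x$, whereas $(1+x)^N+(1-x)^N$ is even, non-constant and positive. In dimension eight, $g$ is a constant multiple of $(1+x^2)^{-1}g_{S^8}$.
\end{example}

Exceptions also occur outside the conformally flat class.

\begin{example}
Let $h$ be a Ricci-flat, non-flat metric in dimension $2m+1\geq7$. For $\ext t^2+h$, the scales $t$ and $1$ have orthogonal tractors, so these are balanced for any multiplicities. Hence, for each integer $0<\nu<m-1$, the metric
$$
g=t^{-2\nu/(m-1)}(\ext t^2+h)\,,\qquad t>0\,,
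$$
is Maxwell-admissible. It is neither Einstein nor conformally flat. By Theorem~\ref{main}, it nevertheless carries local $\mathfrak{su}(2)$ Yang--Mills connections that are not conformal Yang--Mills.
\end{example}

\begin{thebibliography}{99}

\bibitem{BEG}
T.~N. Bailey, M.~G. Eastwood and A.~R. Gover, Thomas's structure bundle for conformal, projective and related structures, {\it Rocky Mountain J. Math.} 24, 1191--1217, 1994.

\bibitem{Ber}
Yu. Berest, Hierarchies of Huygens' operators and Hadamard's conjecture, {\it Acta Appl. Math.} 53, 125--185, 1998.

\bibitem{BV}
Yu. Berest and A.~P. Veselov, Singularities of the potentials of exactly solvable Schr\"odinger equations, and the Hadamard problem, {\it Uspekhi Mat. Nauk} 53(1), 211--212, 1998.

\bibitem{BGKW}
S. Blitz, A.~R. Gover, J. Kopi\'nski and A. Waldron, Einstein and Yang--Mills implies conformal Yang--Mills, arXiv:2601.09975, 2026.

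\bibitem{BG}
T. Branson and A.~R. Gover, Conformally invariant operators, differential forms, cohomology and a generalisation of $Q$-curvature, {\it Comm. Partial Differential Equations} 30, 1611--1669, 2005.

\bibitem{Cha}
O.~A. Chalykh, Darboux transformations for multidimensional Schr\"odinger operators, {\it Russian Math. Surveys} 53(2), 377--379, 1998.

\bibitem{CFV}
O.~A. Chalykh, M.~V. Feigin and A.~P. Veselov, Multidimensional Baker--Akhiezer functions and Huygens' principle, {\it Comm. Math. Phys.} 206, 533--566, 1999.

\bibitem{CGV}
O.~A. Chalykh, V.~M. Goncharenko and A.~P. Veselov, Multidimensional integrable Schr\"odinger operators with matrix potential, {\it J. Math. Phys.} 40, 5341--5355, 1999.

\bibitem{DG}
J.~J. Duistermaat and F.~A. Gr\"unbaum, Differential equations in the spectral parameter, {\it Comm. Math. Phys.} 103, 177--240, 1986.

\bibitem{FG}
C. Fefferman and C.~R. Graham, {\it The Ambient Metric}, Annals of Mathematics Studies 178, Princeton University Press, 2012.

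\bibitem{FJ}
M. Feigin and D. Johnston, A class of Baker--Akhiezer arrangements, arXiv:1212.3597, 2012.

\bibitem{GLWZ}
A.~R. Gover, E. Latini, A. Waldron and Y. Zhang, Conformally compact and higher conformal Yang--Mills equations, arXiv:2311.11458, 2023.

\bibitem{GPS}
A.~R. Gover, L.~J. Peterson and C. Sleigh, A conformally invariant Yang--Mills type energy and equation on 6-manifolds, {\it Commun. Contemp. Math.} 26, 2250078, 2024.

\bibitem{GS}
A.~R. Gover and J. \v Silhan, Conformal operators on forms and detour complexes on Einstein manifolds, arXiv:0708.3854, 2007.

\bibitem{GM}
M. Grigoriev and M. Markov, Boundary structure of gauge fields on asymptotically AdS spaces, arXiv:2512.06576, 2025.

\bibitem{Jiang}
W. Jiang, Critical connections and stability in higher conformal Yang--Mills theory, arXiv:2608.15628, 2026.

\bibitem{Taylor}
M.~E. Taylor, {\it Partial Differential Equations I: Basic Theory}, second edition, Springer, 2011.

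\bibitem{VSC}
A.~P. Veselov, K.~L. Styrkas and O.~A. Chalykh, Algebraic integrability for the Schr\"odinger equation and finite reflection groups, {\it Theoret. and Math. Phys.} 94, 182--197, 1993.

\end{thebibliography}

\end{document}
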